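\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\miss}{miss}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Pairing between vertices and critical points]{Pairing between vertices and critical points of random polynomials with independent linear factors}
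\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n$ be a product of $n$ independent affine functions on $\C^d$ with a common, arbitrary distribution. We prove that almost surely, with $o(n^d)$ exceptions, the critical points of $p_n$ off its zero set can be paired with the simple vertices of the corresponding hyperplane arrangement, at distance at most $n^{-1/(d+5)}$. In particular, the critical points have an explicit deterministic limiting distribution. This extends the theorems of Kabluchko and of Angst, Malicet, and Poly on the Pemantle--Rivin conjecture to every dimension, with no assumption of moments, density, or general position. The main tool is a deterministic defect relation for the logarithmic gradient of an arbitrary arrangement.
\end{abstract}

\maketitle

\section{Introduction}

How does the zero set of a polynomial determine its critical points? In one variable, the Gauss--Lucas theorem confines the critical points to the convex hull of the roots. Pemantle and Rivin \cite{PR} conjectured that for independent and identically distributed (iid) roots, the two sets have the same limiting distribution, and they proved this under an energy condition. Kabluchko \cite{K} obtained convergence in probability in general. The almost sure statement is due to Angst, Malicet, and Poly.

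\begin{theorem}[Kabluchko \cite{K}; Angst--Malicet--Poly \cite{AMP}]\label{thm:K}
If $X_1,X_2,\ldots$ are iid complex random variables with law $\mu$, then almost surely the empirical measure of the critical points of $\prod_{j\le n}(z-X_j)$ converges weakly to $\mu$.
\end{theorem}

A local mechanism lies behind this theorem. Hanin \cite{H} and O'Rourke and Williams \cite{OW} showed that a prescribed root typically produces a critical point at distance about $1/n$. The paper \cite{OW} also extends Kabluchko's theorem to allow $o(n)$ deterministic roots, and \cite{OW2} studies the pairing inside the support of $\mu$. Recent work concerns derivatives of growing order \cite{ANP,J,O,Z}. All of these results are about one variable.

We consider the same question for a product $p=\ell_1\cdots\ell_n$ of affine functions on $\C^d$. The roots are now hyperplanes, and the critical points are the solutions of
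\begin{equation}\label{eq:F}
F(z):=\sum_{j=1}^n\frac{\nabla\ell_j}{\ell_j(z)}=0,\qquad p(z)\ne0 .
\end{equation}
Systems of this form are the Bethe equations of \cite{V} and the likelihood equations of linear statistical models \cite{CHKS}. For real $\ell_j$, their solutions are the analytic centers of the bounded regions of the arrangement \cite{DSV}. The \emph{number} of solutions is well understood \cite{V,OT}; in general position it is $\binom{n-1}{d}$. We know of no earlier result on their limiting \emph{distribution} when $d\ge2$.

We show that the critical points pair with the vertices of the arrangement, whatever the law of the hyperplanes. As in one variable, some randomness is necessary.

\begin{example}\label{ex:torus}
The polynomial $\prod_{k=1}^d(z_k^N-1)$ defines an arrangement whose $N^d$ vertices lie on the unit torus. The only solution of \eqref{eq:F} is the origin, with multiplicity $(N-1)^d$.
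\end{example}

The proofs of Theorem \ref{thm:K} use Jensen's formula to reduce the problem to lower bounds for $|F|$ at deterministic points, where $F$ is a sum of independent terms. For $d\ge2$, the corresponding formula integrates $\log|F|$ over a curve cut out by $d-1$ components of $F$. This curve depends on the whole sample, so the reduction is lost. We instead prove a deterministic statement, Theorem \ref{thm:defect}: near a typical vertex of \emph{any} arrangement, the values of $F$ at which pairing fails are very sparse. A random walk formed from a few of the hyperplanes then avoids those values.

\subsection{Asymptotic notation}
The symbols $O$, $o$, and $\ll$ refer to the limit $n\to\infty$, and $c,C$ are positive constants. Constants may depend on $d$ and on parameters fixed beforehand, but never on the arrangement. We write $a\cdot z=\sum_k a_kz_k$ for the bilinear product, $|z|$ for the Euclidean norm, and $B(z,\rho)$ for an open ball.

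\section{Main results}

An \emph{arrangement} is a finite list of hyperplanes $H_j=\{\ell_j=0\}$ in $\C^d$, where $\ell_j(z)=a_j\cdot z+b_j$ and $a_j\neq0$. Repetitions are allowed. Put $\omega_{H_j}:=a_j/\ell_j$, so that $F=\sum_j\omega_{H_j}$ and $|\omega_H(z)|=1/\dist(z,H)$. A \emph{critical point} is an isolated zero of $F$ in $U:=\C^d\setminus\bigcup_jH_j$. Critical points are counted with multiplicity, and a zero is \emph{nondegenerate} if the Jacobian is invertible there.

A set $I$ of $d$ indices is a \emph{basis} if the $a_i$, $i\in I$, are linearly independent. The corresponding hyperplanes then meet in a \emph{vertex} $v_I$. A vertex is \emph{simple} if it lies on exactly $d$ members of the list. An arrangement without vertices is invariant under translation along a line, and so has no critical points.

That vertices should play the role of roots is suggested by the following form of the Gauss--Lucas theorem. It is a quick consequence of Jacobi's formula for least squares solutions (see \cite{BT}).

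\begin{proposition}\label{prop:GL}
If an arrangement has a vertex, then $F$ has finitely many zeros in $U$, and they lie in the convex hull of the vertices.
\end{proposition}

\subsection{Pairing and the limiting distribution of the critical points}

Let $\mu$ be a Borel probability measure on the space of hyperplanes in $\C^d$, and let $H_1,H_2,\ldots$ be iid with law $\mu$.

\begin{definition}
A point $x$ is \emph{light} if $\mu\{H:x\in H\}=0$. The \emph{vertex measure} of $\mu$ is
\[
\nu(E):=\Prob\bigl(H_1\cap\dots\cap H_d\text{ is a single point, which is light and lies in }E\bigr).
\]
\end{definition}

If the hyperplanes are almost surely in general position, $\nu$ is just the law of the point $H_1\cap\dots\cap H_d$. In general its mass may be less than one. A \emph{$\rho$-matching} between two finite sets is a bijection between subsets of them that moves each point by at most $\rho$.

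\begin{theorem}[Pairing for an arbitrary law]\label{thm:main}
Let $d\ge1$, let $\mu$ be arbitrary, and let $k_n=o(n)$. Consider the arrangement consisting of $H_1,\dots,H_{n-k_n}$ and $k_n$ deterministic hyperplanes, which may depend on $n$. Almost surely, the following hold.
\begin{enumerate}[(i)]
\item There are $n^{-1/(d+5)}$-matchings between the simple vertices and the nondegenerate critical points that omit only $o(n^d)$ simple vertices and $o(n^d)$ of all the critical points.
\item As $n\to\infty$, the measure $\binom nd^{-1}\sum_{z\text{ critical}}\delta_z$ converges to $\nu$ against every bounded continuous function.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=1$, $\nu$ is the non-atomic part of $\mu$. The atoms give multiple roots, which supply the remaining zeros of $p'$. Thus Theorem \ref{thm:main} contains Theorem \ref{thm:K} and \cite[Theorem 2.1]{OW}. We have not optimized the exponent $1/(d+5)$, and we do not treat nonlinear factors.
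\end{remark}

\begin{example}\label{ex:gauss}
If the coefficients of the $\ell_j$ are iid standard complex Gaussians, the critical points equidistribute according to the density $d!\,\pi^{-d}(1+|z|^2)^{-d-1}$. For real Gaussians, the analytic centers of the bounded regions equidistribute according to the standard Cauchy law on $\R^d$.
\end{example}

\subsection{A defect relation for arbitrary arrangements}

For the rest of the paper, set
\[
K:=n^{1/(2d+10)},\qquad r:=4\sqrt d\,K^{-3}.
\]
For $\Lambda\ge1$, let $\mathcal M_\Lambda$ be the set of complex $d\times d$ matrices with $\|A\|,\|A^{-1}\|\le\Lambda$. For Borel $\beta:\C^d\to[0,\infty)$, define
\[
D(\beta):=\sup_{|x|\le n,\ A\in\mathcal M_\Lambda}\ \frac1{(2K)^d}\int_{[-K,K]^d}\beta(x+As)\,ds .
\]
The integral is over a \emph{real} cube. This is needed because the random vector $\omega_H(z)$ may be confined to a real $d$-dimensional plane.

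\begin{theorem}[Defect relation]\label{thm:defect}
Fix a compact set $\Omega\subset\C^d$ and $\Lambda\ge1$, and let $n$ be sufficiently large. Take any arrangement of at most $n$ hyperplanes and any set $V\subset\Omega$ of simple vertices. Then there are Borel functions $\beta_v:\C^d\to[0,1]$, $v\in V$, with the following properties.
\begin{enumerate}[(i)]
\item Let $\theta:\bigcup_{v\in V}B(v,r)\to\C^d$ be holomorphic, and let $x_v\in\C^d$ satisfy $|\theta-x_v|\le2$ on $B(v,r)$. Then some $r$-matching between $V$ and the nondegenerate zeros of $F-\theta$ omits at most $\sum_v\beta_v(x_v)$ points of $V$.
\item $\sum_{v\in V}D(\beta_v)\ll n^d/K$.
\end{enumerate}
\end{theorem}

For instance, in every arrangement the solutions of $F=s$ pair with all but $o(n^d)$ points of $V$, for most $s\in[-K,K]^d$. Example \ref{ex:torus} shows that $s=0$ can be an exception. The supremum in (ii) is taken separately at each vertex, and this is what gives almost sure convergence in Theorem \ref{thm:main}.

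Theorem \ref{thm:defect} belongs to the value distribution theory of sequences of rational maps. There, Russakovskii and Shiffman \cite{RS} proved equidistribution of preimages outside a pluripolar set of values. Such a bound is not enough here, since the law of $\omega_H(z)$ may itself be carried by a pluripolar set. Our count of inverse branches follows the method of Lyubich \cite{L}, Briend and Duval \cite{BD}, and Dinh and Sibony \cite{DS} in complex dynamics. The idea of gaining summable probabilities by testing at many points at once comes from \cite{AMP}.

\subsection{Location of the paired critical point}

Where the Cauchy--Stieltjes transform $m_\mu(z):=\int\omega_H(z)\,d\mu(H)$ exists and is suitably nonzero, the pairing takes place at scale $1/n$, as in \cite{H,OW}.

\begin{theorem}\label{thm:local}
Let $G_1,\dots,G_d$ be hyperplanes meeting only at $\xi$, and let $u_i\ne0$ be parallel to all $G_l$ with $l\ne i$. Suppose that $\int\dist(\xi,H)^{-1}d\mu(H)<\infty$ and that $m_\mu(\xi)\cdot u_i\neq0$ for each $i$. Put
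\[
y:=-\sum_{i=1}^d\frac{u_i}{m_\mu(\xi)\cdot u_i},
\]
and fix $R>|y|$. Almost surely, for large $n$, the arrangement $G_1,\dots,G_d,H_1,\dots,H_{n-d}$ has exactly one critical point in $B(\xi,R/n)$, and it equals $\xi+y/n+o(1/n)$.
\end{theorem}

For the complex Gaussian law of Example \ref{ex:gauss}, $m_\mu(z)=\bar z/(1+|z|^2)$, and the hypotheses hold at almost every random vertex.

\subsection{Outline}
Section \ref{sec:tools} collects our tools and proves Proposition \ref{prop:GL}. Theorem \ref{thm:defect} is proved in Section \ref{sec:defect}, and Theorems \ref{thm:main} and \ref{thm:local} in Section \ref{sec:main}.

\section{Tools and notation}\label{sec:tools}

\subsection{Tools from the theory of arrangements}

Consider an arrangement of at most $n$ hyperplanes that has a vertex. An \emph{edge direction} is a unit vector annihilated by $d-1$ linearly independent $a_j$. Up to scalars there are at most $n^{d-1}$ of them.

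\begin{lemma}\label{lem:near}
\begin{enumerate}[(i)]
\item $|F(z)|\to\infty$ as $z\in U$ tends to any point of $\bigcup_jH_j$.
\item If $z\in U$ and $|F(z)\cdot u|\ge\rho>0$ for all edge directions $u$, then $z$ is within $dn/\rho$ of a vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z\to x$, then $F(z)\cdot(z-x)\to\#\{j:x\in H_j\}$. This gives (i).

For (ii), choose a basis $I$ maximizing $|\det(\omega_{H_i}(z))_{i\in I}|$. By Cramer's rule, each $\omega_{H_j}(z)$ is a combination of these vectors with coefficients of modulus at most one. Hence $F(z)=\sum_{i\in I}c_i\omega_{H_i}(z)$ with $|c_i|\le n$. Let $(u_i)$ be the basis dual to $(a_i)_{i\in I}$. Then $F(z)\cdot u_i=c_i/\ell_i(z)$, so $|\ell_i(z)||u_i|\le n/\rho$. Finally, $z-v_I=\sum_i\ell_i(z)u_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:GL}]
Let $F(z)=0$ and $w_j:=|\ell_j(z)|^{-2}$. Conjugating the equation gives $\sum_jw_j\bar a_j(a_j\cdot z+b_j)=0$. Regard the $w_j$ as constants and solve this linear system by Cramer's rule. The Cauchy--Binet formula shows that $z$ is the average of the $v_I$ with weights proportional to $|\det(a_i)_{i\in I}|^2\prod_{i\in I}w_i$. The zero set of $F$ is thus bounded, and it is compact by Lemma \ref{lem:near}(i). A compact analytic subset of $\C^d$ is finite.
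\end{proof}

Call a basis $I$ \emph{leading} if it contains the smallest index of a hyperplane through $v_I$. The next bound is a weak form of the known counts \cite{V,OT}, valid for repeated hyperplanes as well. Its proof uses Varchenko's orthogonality relation.

\begin{lemma}\label{lem:count}
The number of critical points is at most the number of leading bases.
\end{lemma}

\begin{proof}
Write $\ell_I:=\prod_{i\in I}\ell_i$. Suppose the first hyperplane through $v_I$ is $H_j$, with $j\notin I$. Then $\ell_j=\sum_{i\in I}c_i\ell_i$, and so $1/\ell_I=\sum_ic_i/\ell_{I\cup\{j\}\setminus\{i\}}$. Each term with $c_i\neq0$ comes from a leading basis. Hence the functions $1/\ell_I$, with $I$ a basis, span a space $\mathcal F$ whose dimension is at most the number of leading bases.

Let $S(z,z'):=\sum_ja_ja_j^{\mathrm T}/(\ell_j(z)\ell_j(z'))$. Then $F(z')-F(z)=S(z,z')(z-z')$ and $S(z,z)=-DF(z)$. By the Cauchy--Binet formula, $\det S(\cdot,z')\in\mathcal F$. If $z^1,\dots,z^N$ are distinct nondegenerate solutions of $F=x$, the matrix $(\det S(z^k,z^l))_{k,l}$ is diagonal and invertible. Therefore $N\le\dim\mathcal F$. For generic small $x$, a critical point of multiplicity $k$ splits into $k$ such solutions.
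\end{proof}

\subsection{Tools from complex analysis}

Let $\Psi=(f_1,\dots,f_d)/f_0$, where the $f_k$ are polynomials on $\C^d$ of degree at most $2n$, and suppose $\det D\Psi\not\equiv0$. The polynomial $E:=f_0^{2d+1}\det D\Psi$ has degree $O(n)$. Put $X:=\{E\ne0\}$, the set of regular points.

There is an algebraic hypersurface $\cB$, containing the critical values of $\Psi|_{\{f_0\neq0\}}$, such that $\Psi|_X$ is a finite covering over $\C^d\setminus\cB$. Its degree $N$ is $O(n^d)$ by B\'ezout's inequality. Let
\[
\miss(t):=N-\#\bigl(X\cap\Psi^{-1}(t)\bigr).
\]
This function is nonnegative and vanishes off $\cB$.

\begin{lemma}\label{lem:curve}
Let $L\not\subset\cB$ be a complex line, and let $\Gamma:=X\cap\Psi^{-1}(L)$.
\begin{enumerate}[(i)]
\item The curve $\Gamma$ has degree $O(n^{d-1})$. In particular, its area in a fixed bounded set is $O(n^{d-1})$.
\item $\sum_{t\in L}\miss(t)\ll n^d$.
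\item If $\Delta\subset L$ is an open disk with center outside $\cB$, then all but at most $\sum_{t\in\Delta}\miss(t)$ of the $N$ local inverses of $\Psi$ at the center extend to holomorphic maps $\Delta\to\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closure of $\Gamma$ is a union of components of the zero set of $d-1$ polynomials of degree $O(n)$. B\'ezout's inequality gives (i).

Write $L=\{t_0+\tau e\}$, and let $\tilde\Gamma$ be the smooth compactification of $\Gamma$, which may be disconnected. The function $\tau$ has degree $N$ on $\tilde\Gamma$ and is a local coordinate on $\Gamma$. Thus $\miss(t_0+\tau_0e)$ is the sum of the local degrees $i_x$ of $\tau$ at the points $x\in\tilde\Gamma\setminus\Gamma$ with $\tau(x)=\tau_0$.

Put $\zeta_k:=dz_k/d\tau=((D\Psi)^{-1}e)_k$. This is a polynomial of degree $O(n)$ divided by $E$. By (i), the $\zeta_k$ have $O(n^d)$ poles on $\tilde\Gamma$, and $E$ has $O(n^d)$ zeros. Let $x\in\tilde\Gamma\setminus\Gamma$ with $\tau(x)$ finite. If some $z_k$ has a pole at $x$, then $\zeta_k$ has a pole of order greater than $i_x$. Otherwise $E$ vanishes at $x$. Choosing $k$ to minimize $j:=\ord_x(z_k-z_k(x))$, we have $\ord_xE\ge j$ and $\ord_x\zeta_k=j-i_x$. Hence $i_x\le\ord_xE-\ord_x\zeta_k$. Summing over $x$ proves (ii).

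A component of $\tau^{-1}(\Delta)$ contained in $\Gamma$ is unramified, so it maps bijectively onto $\Delta$. On any other component, of degree $k$, the Riemann--Hurwitz formula gives $\sum(i_x-1)\ge k-1$. There is at least one point $x\notin\Gamma$ in this component, so $\sum i_x\ge k$, the sums being over such points. This proves (iii).
\end{proof}

Let $\mathbb T:=\{e\in\C^d:|e_k|=d^{-1/2}\text{ for all }k\}$, with its Haar probability measure, and put $c_0:=4^{-d}/(2d)$. The following is a version of a theorem of Sibony and Wong \cite{SW}.

\begin{lemma}\label{lem:SW}
Let $g$ be a holomorphic germ at $0\in\C^d$ with values in $\C^d$. Suppose that for a set of $e\in\mathbb T$ of measure at least $1/2$, the map $\tau\mapsto g(\tau e)$ extends to $|\tau|<1$ and stays within $\delta$ of $g(0)$. Then $g$ extends to $B(0,c_0)$ and stays within $\delta$ of $g(0)$.
\end{lemma}

\begin{proof}
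Let $f$ be a coordinate of the homogeneous part of $g$ of degree $k\geq1$, and let $\|f\|:=\max_{\mathbb T}|f|$. Cauchy's estimate gives $|f|\le\delta$ on half of $\mathbb T$. Mahler's inequality \cite{M} states that $\|f\|\le2^{dk}\exp\int_{\mathbb T}\log|f|$. If $\|f\|>\delta$, it yields $\|f\|\le2^{dk}(\delta\|f\|)^{1/2}$. So $\|f\|\le4^{dk}\delta$ in either case, and $|f(t)|\le\delta(4^d\sqrt d\,|t|)^k$. Now sum over $k$.
\end{proof}

Fix a bounded set $\Omega'$, and let $0<\delta\le1$. Call $z\in X$ \emph{stable} if the local inverse of $\Psi$ taking $\Psi(z)$ to $z$ extends holomorphically to $B(\Psi(z),c_0)$ and stays within $\delta$ of $z$. Let $u(t)$ be the number of unstable points in $X\cap\Omega'\cap\Psi^{-1}(t)$. Let $\cN$ be the $1$-neighborhood of $[-K,K]^d$ in $\C^d$.

\begin{lemma}\label{lem:stable}
We have $\displaystyle\int_{\cN}u(t)\,dt\ll K^{d-1}n^d+K^d\delta^{-2}n^{d-1}$.
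\end{lemma}

\begin{proof}
We first record an area estimate. Let $f$ be holomorphic on $|\tau|<2$, with $f(0)=0$ and $|f(\tau)|>\delta$ for some $|\tau|<1$. Then
\begin{equation}\label{eq:area}
\int_{\{|f|<\delta\}}|f'|^2\gg\delta^2 .
\end{equation}
Indeed, $|f|$ exceeds $\delta$ somewhere on each circle of radius between $1$ and $2$. If $|f|\ge\delta/2$ on one such circle, then $f$ covers $B(0,\delta/2)$. Otherwise the image of each circle has length at least $\delta/2$ inside $B(0,\delta)$, and the Cauchy--Schwarz inequality applies.

Let $t\notin\cB$ and $e\in\mathbb T$. Let $u(t,e)$ count the points $z\in X\cap\Omega'\cap\Psi^{-1}(t)$ whose local inverse, restricted to $t+\tau e$, does not extend to $|\tau|<1$ with values within $\delta$ of $z$. Apply Lemma \ref{lem:curve}(iii) to the disk $|\tau|<2$. Consider an inverse that extends to this disk but is still counted. By \eqref{eq:area} with $\delta/\sqrt d$ in place of $\delta$, one of its coordinates covers area $\gg\delta^2$, with multiplicity, in a fixed bounded set. Distinct inverses have disjoint images, and each coordinate has degree $O(n^{d-1})$ on $\Gamma$. Therefore
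\[
u(t,e)\le\sum_{|\tau|<2}\miss(t+\tau e)+C\delta^{-2}n^{d-1}.
\]
Lemma \ref{lem:SW} gives $u(t)\le2\int_{\mathbb T}u(t,e)\,de$. The volume of $\cN$ is $O(K^d)$, so it remains to integrate the sum.

Let $\cN'$ be the $2$-neighborhood of $\cN$. By Fubini's theorem, the integral of the sum over $t\in\cN$ is at most $4\pi I(e)$, where
\[
I(e):=\int_{e^\perp}\ \sum_{t\in(b+\C e)\cap\cN'}\miss(t)\,db=\int_{\cB\cap\cN'}\miss(t)\,|\langle\mathbf n(t),e\rangle|^2\,d\sigma(t).
\]
The second equality is the area formula; $\sigma$ is the volume on $\cB$ and $\mathbf n$ its unit complex normal. It shows that $I(e)\le\sum_kI(\mathbf e_k)$, where the $\mathbf e_k$ are the coordinate vectors. The projection of $\cN'$ along $\mathbf e_k$ has volume $O(K^{d-1})$. So $I(\mathbf e_k)\ll K^{d-1}n^d$ by Lemma \ref{lem:curve}(ii).
\end{proof}

\subsection{Tools from probability theory}

We will use the strong law of large numbers for bounded $U$-statistics \cite[Section 5.4]{S} and the following smoothing estimate. No lower bound on the covariance is assumed.

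\begin{lemma}\label{lem:smooth}
Let $Y_1,\dots,Y_m$, with $m\le\sqrt n$, be iid vectors in $\R^k$ with $|Y_j|\le C$ and covariance $\Sigma$. Let $Y_0$ be independent of them, with norm and density at most $C$, and put $S:=Y_0+\dots+Y_m$. Let $W$ be a random vector with values in $\sqrt m\,\Sigma^{1/2}\overline{B(0,1)}$. Then for all Borel $f:\R^k\to[0,1]$,
\[
\E f(S)\ll(\log n)^{2k}\sup_{|y|\le n}\E f(y+W)+e^{-c\log^2n}.
\]
\end{lemma}

\begin{proof}
Put $T:=(I+m\Sigma)^{1/2}$. For small $|\eta|$, we have $|\E e^{i\eta\cdot Y_1}|\le e^{-c\,\eta\cdot\Sigma\eta}$. Esseen's inequality \cite[Lemma 7.17]{TV} bounds the probability that $Y_1+\dots+Y_m$ lies in a ball of fixed radius by
\[
C\int_{|\eta|\le c}|\E e^{i\eta\cdot Y_1}|^m\,d\eta\ll\int_{\R^k}e^{-c|T\eta|^2}d\eta\ll\frac1{\det T}.
\]
So $S$ has density $O(1/\det T)$. By Bernstein's inequality, $S$ lies in the ellipsoid $\mathcal E:=\E S+T B(0,\log^2n)$ except with probability $O(e^{-c\log^2n})$. Since $|T^{-1}W|\le1$, we have $\int_{\mathcal E}f\le\int_{\mathcal E'}\E f(y+W)\,dy$, where $\mathcal E':=\E S+TB(0,1+\log^2n)$. This set lies in $B(0,n)$ and has volume $O((\log n)^{2k}\det T)$.
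\end{proof}

\section{Proof of Theorem \ref{thm:defect}}\label{sec:defect}

\subsection{The functions $\beta_v$}

Put $h:=K^{-3}$. A \emph{cell} is a polydisk $Q=\{z:\max_k|z_k-c_k|<2h\}$ with center $(c_k)\in h\mathbb Z[i]^d$. Its diameter is $r$. Let $\psi_Q(z)$ be the product of $(1-|y|/h)_+$ over the $2d$ real coordinates $y$ of $z-(c_k)$. These functions are $O(1/h)$-Lipschitz and sum to one. The support of $\psi_Q$ is at distance more than $h/2$ from $\partial Q$.

Let $N_Q:=\sum_{v\in V}\psi_Q(v)$, and discard all cells with $N_Q=0$. The remaining cells lie in a fixed bounded set $\Omega'$. For holomorphic $\theta:Q\to\C^d$, let $Z_Q(\theta)$ be the sum of $\psi_Q$ over the nondegenerate zeros of $F-\theta$ in $Q\cap U$. Define
\[
\beta_Q(x):=\sup\bigl\{(N_Q-Z_Q(\theta))_+:\ \sup_Q|\theta-x|<3\bigr\},\qquad
\beta_v:=\sum_Q\frac{\psi_Q(v)}{N_Q}\,\beta_Q .
\]
These functions are lower semicontinuous, and $0\le\beta_v\le1$.

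To prove (i), give each pair $(v,z)$, consisting of a point of $V$ and a nondegenerate zero, the weight $\sum_Q\psi_Q(v)\psi_Q(z)/\max(N_Q,Z_Q(\theta))$. The total weight at each point is at most one, and pairs of positive weight are within distance $r$. By K\"onig's theorem there is an $r$-matching of size at least the total weight, which is $\sum_Q\min(N_Q,Z_Q(\theta))$. If $v\in Q$, then $(N_Q-Z_Q(\theta))_+\le\beta_Q(x_v)$. So the number of omitted points of $V$ is at most
\[
\sum_Q\sum_v\frac{\psi_Q(v)}{N_Q}(N_Q-Z_Q(\theta))_+\le\sum_v\beta_v(x_v).
\]

For (ii), note that $\sum_vD(\beta_v)\le\sum_QD(\beta_Q)$. Divide the cells into $20^{2d}$ classes according to their centers modulo $20h\mathbb Z[i]^d$. From now on $Q$ ranges over one nonempty class, whose cells are disjoint. It suffices to show that for arbitrary $|x_Q|\le n$ and $A_Q\in\mathcal M_\Lambda$,
\begin{equation}\label{eq:goal}
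\frac1{(2K)^d}\int_{[-K,K]^d}\sum_Q\beta_Q(x_Q+A_Qs)\,ds\ll\frac{n^d}K .
\end{equation}

\subsection{One rational map for all the cells}

Applying Lemma \ref{lem:stable} to each cell separately would lose a factor equal to the number of cells. We avoid this by gluing the data $(x_Q,A_Q)$ into a single map of degree $O(n)$.

Let $q:=\lceil\log^2n\rceil$ and $\lambda:=40\Lambda/c_0$. Define
\[
\chi_Q(z):=\prod_{k=1}^d\Bigl(1+\Bigl(\frac{z_k-c_k}{4h}\Bigr)^{q}\Bigr)^{-1},
\]
\[
M:=\sum_Q\chi_Q\,(\lambda A_Q)^{-1},\qquad w:=\sum_Q\chi_Q\,(\lambda A_Q)^{-1}x_Q,\qquad \Psi:=MF-w .
\]
Each coordinate of the centers takes $O(K^6)$ values. So the $\chi_Q$ have a common denominator of degree $O(qK^6)=o(n)$, which does not vanish on the cells. Multiplying it by $\prod_j\ell_j$ gives a denominator $f_0$ for $\Psi$, and $\Psi$ has the form considered in Section \ref{sec:tools}.

On a cell $Q$, we have $\chi_Q=1+O(2^{-q})$ and $\chi_{Q'}=O(2^{-q})$ for $Q'\neq Q$. Write $\eps_n$ for any quantity that is uniformly smaller than every power of $1/n$. Then $M=(\lambda A_Q)^{-1}+\eps_n$ and $w=(\lambda A_Q)^{-1}x_Q+\eps_n$ on $Q$. For $z\in Q\cap U$, the equation $\Psi(z)=t$ is therefore equivalent to
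\begin{equation}\label{eq:twist}
F(z)=M(z)^{-1}(t+w(z))=x_Q+\lambda A_Qt+\eps_n(1+|t|).
\end{equation}

\subsection{Typical fibers of $\Psi$}

Put
\[
W(t):=\sum_Q\Bigl(N_Q-\sum_{z\in X,\ \Psi(z)=t}\psi_Q(z)\Bigr)_+ .
\]
The proof below follows a complex analogue of the central path of \cite{DSV}, starting from each vertex.

\begin{lemma}\label{lem:fiber}
We have $\det D\Psi\not\equiv0$. The average of $W$ over the ball $\mathbb B:=B(0,2\sqrt d\,K)$ is $O(h^{-1}n^{d-1/2}\sqrt{\log n})$.
\end{lemma}

\begin{proof}
Call $t\in\mathbb B$ \emph{transverse} for $Q$ if $|A_Qt\cdot u|\ge n^{-d}$ for all edge directions $u$. By a union bound, the proportion of $t$ for which this fails is $O(n^{d-1}n^{-2d})=O(1/n)$.

Let $t$ be transverse for $Q$, and let $v=v_I\in V$ have $\psi_Q(v)>0$. Near $v$, use the coordinates $y_i=\ell_i(z)$, $i\in I$, and the dual basis $(u_i)$. Since $v$ is simple, $F\cdot u_i-1/y_i$ is holomorphic near $v$. By \eqref{eq:twist}, the equation $\Psi(z)=st$ takes the form
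\[
y_i=\frac{s^{-1}}{\alpha_i(y)+s^{-1}\tilde\alpha_i(y)},\qquad i\in I,
\]
where $\alpha_i=(M^{-1}t)\cdot u_i$ and $\tilde\alpha_i$ are holomorphic, and $\alpha_i(0)\ne0$. The implicit function theorem gives a solution $z_v(s)\in U$ for large $s$, with $z_v(s)\to v$ as $s\to\infty$. As this holds for a set of $t$ of positive measure, the image of $\Psi$ lies in no algebraic hypersurface. Hence $\det D\Psi\not\equiv0$.

For almost every $t$, the real ray $[1,\infty)t$ avoids $\cB$. Then $z_v$ continues to a lift in $X$ of the whole ray, and distinct vertices give distinct lifts. Let $R:=n^{2d+3}$. If $s\ge R$ and $z_v(s)\in Q$, then \eqref{eq:twist} gives $|F(z_v(s))\cdot u|\ge n^{d+2}$ for all edge directions. By Lemma \ref{lem:near}(ii), $z_v(s)$ lies in the union of at most $n^d$ balls of radius $dn^{-d-1}$. A connected subset of this union has diameter at most $2d/n=o(h)$. So the path cannot leave $Q$ as $s$ decreases to $R$, and $|z_v(R)-v|\le2d/n$.

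Let $\mathcal L(t)$ be the total length inside $\Omega'$ of all $N$ lifts of $[1,R]t$. Comparing $\psi_Q(z_v(1))$ with $\psi_Q(v)$ gives
\begin{equation}\label{eq:W}
W(t)\le\sum_{Q:\ t\text{ not transverse}}N_Q+Ch^{-1}\bigl(n^{d-1}+\mathcal L(t)\bigr).
\end{equation}
The first term has average $O(n^{d-1})$. For the second, let $\Gamma:=X\cap\Psi^{-1}(\C t)$, with complex local coordinate $s$. The Cauchy--Schwarz inequality and Lemma \ref{lem:curve}(i) give
\begin{align*}
\int_0^{2\pi}\mathcal L(e^{i\phi}t)\,d\phi
&=\int_{1<|s|<R}\ \sum_{z\in\Gamma\cap\Omega',\ \Psi(z)=st}\Bigl|\frac{dz}{ds}\Bigr|\,\frac{d^2s}{|s|}\\
&\le\operatorname{area}(\Gamma\cap\Omega')^{1/2}\,(2\pi N\log R)^{1/2}\ll n^{d-1/2}\sqrt{\log n}.
\end{align*}
Since $\mathbb B$ is invariant under rotation, averaging \eqref{eq:W} proves the lemma.
\end{proof}

\subsection{Proof of \eqref{eq:goal}}

Define stability with $\delta:=h/K=K^{-4}$. Fix $s\in[-K,K]^d$ and $t\in B(s/\lambda,c_0/10)$. Let $\theta:Q\to\C^d$ be holomorphic with $|\theta-x_Q-A_Qs|<3$, and put $\tilde\theta:=M\theta-w$. On $Q$ we have
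\[
\Psi-\tilde\theta=M(F-\theta),\qquad|\tilde\theta-t|\le\frac{3\Lambda}{\lambda}+\eps_n+\frac{c_0}{10}\le\frac{c_0}5 .
\]

Let $z\in\supp\psi_Q$ be a stable preimage of $t$, and let $g:B(t,c_0)\to Q$ be its inverse branch. The identity $\Psi\circ g=\mathrm{id}$ holds on the dense set $g^{-1}(U)$. So $F\circ g$ is bounded there by \eqref{eq:twist}, and Lemma \ref{lem:near}(i) shows that $g$ takes all its values in $U$.

By Cauchy's estimate, $\tilde\theta\circ g$ is a contraction of $\overline{B(t,c_0/2)}$ into itself. If $t'$ is its fixed point, then $g(t')$ is a zero of $F-\theta$ within $\delta$ of $z$. It is nondegenerate because $I-D(\tilde\theta\circ g)$ is invertible at $t'$. Distinct stable preimages give distinct zeros, since two inverse branches on $B(t,c_0)$ that take a common value coincide.

Each preimage moves by at most $\delta$, which changes $\psi_Q$ by $O(1/K)$. There are $O(n^d)$ preimages in total. Taking the supremum over $\theta$ in each cell, we obtain
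\[
\sum_Q\beta_Q(x_Q+A_Qs)\le W(t)+u(t)+Cn^d/K .
\]
Average first over $t$ and then over $s$. Each $t$ that occurs lies in $\cN\subset\mathbb B$, and it occurs for a set of $s$ of measure $O(1)$. By Lemmas \ref{lem:fiber} and \ref{lem:stable}, the left side of \eqref{eq:goal} is
\[
\ll K^{-d}\int_{\cN}(W+u)\,dt+\frac{n^d}K\ll K^{d+3}n^{d-1/2}\sqrt{\log n}+K^8n^{d-1}+\frac{n^d}K .
\]
Since $n=K^{2d+10}$, this is $O(n^d/K)$. Theorem \ref{thm:defect} follows. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:local}}\label{sec:main}

\subsection{Counting vertices and critical points}

Call a basis $I\subset\mathbb N$ of the sequence $(H_j)$ \emph{light} if $v_I$ is light. By the law of large numbers for $U$-statistics, almost surely
\begin{equation}\label{eq:lln}
\binom nd^{-1}\sum_{I\subset\{1,\dots,n\},\ I\text{ light}}\delta_{v_I}\longrightarrow\nu
\end{equation}
weakly, with convergence of the total masses.

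\begin{lemma}\label{lem:light}
Every hyperplane $G$ has $\nu(G)=0$. Almost surely, the vertex of each light basis $I$ lies on no $H_j$ with $j\notin I$ and on none of the deterministic hyperplanes. Almost surely, the arrangement of Theorem \ref{thm:main} has at most $(\nu(\C^d)+o(1))\binom nd$ simple vertices, and the same bound holds for its critical points.
\end{lemma}

\begin{proof}
Suppose $H_1,\dots,H_d$ meet in a single point $v\in G$. An equation of $G$ is a linear combination of $\ell_1,\dots,\ell_d$, in which some $\ell_i$ has nonzero coefficient. Then $v$ is the only common point of $G$ and the $H_j$ with $j\le d$, $j\neq i$. That point is independent of $H_i$, so with probability one it is not both light and on $H_i$. Hence $\nu(G)=0$. The second assertion follows from this and the definition of a light point.

Each simple vertex comes from a leading basis. By Lemma \ref{lem:count}, it remains to count leading bases. List the deterministic hyperplanes last, and fix $l$. Only $o(n^d)$ bases contain a deterministic hyperplane or an index at most $l$. Any other leading basis has its vertex outside $H_1\cup\dots\cup H_l$.

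Let $\bar\nu$ be defined like $\nu$, but without the lightness requirement. Conditionally on $H_1,\dots,H_l$, the law of large numbers bounds the number of these other bases by
\[
\Bigl(\nu(\C^d)+(\bar\nu-\nu)\bigl(\C^d\setminus(H_1\cup\dots\cup H_l)\bigr)+o(1)\Bigr)\binom nd .
\]
The middle term decreases in $l$. Its expectation tends to zero, because $\bar\nu-\nu$ is carried by points that are not light. So it tends to zero almost surely.
\end{proof}

\subsection{Independent perturbations at several vertices}

Assume $\nu\ne0$. Let $J:=6d+30$, so that $K^J=n^3$, and let $G_1,G_2,\ldots$ be dense in $\supp\mu$. Take $\mathbf x=(x_1,\dots,x_J)$ with no $x_i$ on any of $G_1,\dots,G_l$, and write $\omega_G(\mathbf x):=(\omega_G(x_i))_{i\le J}\in(\C^d)^J$. Say that $\mathbf x$ is \emph{$l$-separated} if there are $A_1,\dots,A_J\in GL_d(\C)$ such that the real span of the vectors $\omega_{G_k}(\mathbf x)-\omega_{G_1}(\mathbf x)$, $k\le l$, contains $A_1\R^d\times\dots\times A_J\R^d$.

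\begin{lemma}\label{lem:sep}
For $\nu^{\otimes J}$-almost every $\mathbf x$, the tuple $\mathbf x$ is $l$-separated for all large $l$.
\end{lemma}

\begin{proof}
Realize the $x_i$ as the vertices of $J$ independent groups of $d$ random hyperplanes, on the event that all these vertices are light. Almost surely, no $x_i$ lies on any $G_k$. Also, the hyperplanes of the $i$-th group belong to $\supp\mu$ and avoid $x_j$ for $j\ne i$.

Fix $i$. Consider the finitely supported real sequences $(c_k)$ satisfying $\sum c_k=0$ and $\sum c_k\omega_{G_k}(x_j)=0$ for all $j\neq i$. It suffices to show that the corresponding vectors $\sum c_k\omega_{G_k}(x_i)$ span $\C^d$ over $\C$.

If they do not, some $\xi\ne0$ annihilates them all. The sequences $(c_k)$ form the common kernel of finitely many real functionals. Hence the sequence $k\mapsto\xi\cdot\omega_{G_k}(x_i)$ is a linear combination of $1$ and the real and imaginary parts of the coordinates of $\omega_{G_k}(x_j)$, $j\neq i$. Some hyperplane $H=\{a\cdot z+b=0\}$ in the $i$-th group has $a\cdot\xi\neq0$. Along a sequence $G_k\to H$, the quantity $\xi\cdot\omega_{G_k}(x_i)$ is unbounded, while each $\omega_{G_k}(x_j)$ with $j\ne i$ is bounded. This is a contradiction.
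\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $\nu=0$, the theorem follows from Lemma \ref{lem:light}. Otherwise fix $\eps>0$, and make the following choices in order.

Choose $l$ so that the tuples that are not $l$-separated have $\nu^{\otimes J}$-measure less than $\eps^J$. Choose a compact set $\Omega$ disjoint from $G_1,\dots,G_l$ with $\nu(\C^d\setminus\Omega)<\eps$. Let $\mathcal O$ be an open set of hyperplanes that contains $G_1,\dots,G_l$ and whose members stay at distance at least some $\eta>0$ from $\Omega$. Let $\mu'$ be $\mu$ conditioned on $\mathcal O$.

For $\mathbf x\in\Omega^J$, let $\Sigma(\mathbf x)$ be the covariance of $\omega_H(\mathbf x)\in\R^{2dJ}$ when $H$ has law $\mu'$. Let $\cT$ be the closed set of $\mathbf x\in\Omega^J$ for which some $A_1,\dots,A_J\in\mathcal M_\Lambda$ satisfy
\begin{equation}\label{eq:box}
A_1[-1,1]^d\times\dots\times A_J[-1,1]^d\subset\Sigma(\mathbf x)^{1/2}\,\overline{B(0,1)} .
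\end{equation}
Since $G_1,\dots,G_l\in\supp\mu'$, the range of $\Sigma(\mathbf x)$ contains the differences $\omega_{G_k}(\mathbf x)-\omega_{G_1}(\mathbf x)$. So every $l$-separated tuple in $\Omega^J$ belongs to $\cT$ once $\Lambda$ is large. Fix $\Lambda$ with $\nu^{\otimes J}(\Omega^J\setminus\cT)<\eps^J$. By \eqref{eq:box}, the entries of a tuple in $\cT$ are distinct.

Let $m:=\lceil K^2\rceil$. Call the first $m$ of the $H_j$ that lie in $\mathcal O$ the \emph{free} hyperplanes. Almost surely, for large $n$, their indices are at most $n-k_n$, and we work on this event. Condition on these indices and on all other hyperplanes. The free hyperplanes are then iid with law $\mu'$.

Let $F$ now denote the sum \eqref{eq:F} over the hyperplanes of the arrangement that are not free. Let $V$ consist of the vertices in $\Omega$ of light bases formed from the random hyperplanes among these. The points of $V$ are simple by Lemma \ref{lem:light}. Theorem \ref{thm:defect} provides functions $\beta_v$, which are fixed under our conditioning.

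Put $\theta:=-\sum_{H\text{ free}}\omega_H$. The zeros of $F-\theta$ near $V$ are the zeros there of the logarithmic gradient of the full arrangement. Let $\Delta_n$ be the least number of points of $V$ omitted by an $r$-matching with the nondegenerate critical points of the full arrangement.

On each $B(v,r)$, the function $\theta$ varies by $O(mr)=o(1)$. Let $\xi_v$, $v\in V$, be auxiliary independent vectors, uniform in the unit ball of $\C^d$. Theorem \ref{thm:defect}(i) gives $\Delta_n\le\sum_v\beta_v(\theta(v)+\xi_v)$. With $Y_n:=\#(V^J\setminus\cT)$, it follows that
\begin{equation}\label{eq:power}
\Delta_n^J\le Y_n+\sum_{(v_1,\dots,v_J)\in V^J\cap\cT}\ \prod_{i=1}^J\beta_{v_i}(\theta(v_i)+\xi_{v_i}).
\end{equation}

For each tuple in this sum, apply Lemma \ref{lem:smooth} to the vector $(\theta(v_i)+\xi_{v_i})_{i\le J}$. Take $W=(A_is_i)_{i\le J}$, where the $s_i$ are independent and uniform in $[-K,K]^d$. This choice is allowed by \eqref{eq:box}. The conditional expectation of the product is then
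\[
\ll(\log n)^{4dJ}\prod_{i=1}^JD(\beta_{v_i})+e^{-c\log^2n}.
\]
Summing over the tuples and using Theorem \ref{thm:defect}(ii), we find
\[
\E(\Delta_n^J-Y_n)_+\ll(\log n)^{4dJ}(n^d/K)^J+n^{dJ}e^{-c\log^2n}\ll n^{dJ-2}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely $\Delta_n^J\le Y_n+n^{dJ-1/2}$ for large $n$.

Now $Y_n$ is at most the number of $J$-tuples of light bases in $\{1,\dots,n\}$ whose vertices form a tuple in $\Omega^J\setminus\cT$. By the law of large numbers, $Y_n\le\eps^J\binom nd^J$ for large $n$. Hence, almost surely,
\[
\limsup_{n\to\infty}\Delta_n\Big/\binom nd\le\eps .
\]

Only $o(n^d)$ bases contain a free index or an index in $(n-k_n,n]$, so $|V|=(\nu(\Omega)+o(1))\binom nd$. We have therefore matched at least $(\nu(\C^d)-2\eps-o(1))\binom nd$ points of $V$ with nondegenerate critical points, at distance at most $r\le n^{-1/(d+5)}$. These points are simple vertices of the full arrangement by Lemma \ref{lem:light}.

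Take a matching of maximal size for each $n$, and let $\eps\to0$ along a sequence. The upper bounds in Lemma \ref{lem:light} then prove (i). Those bounds also show that all but $o(n^d)$ simple vertices come from light bases. So (ii) follows from (i) and \eqref{eq:lln}, by testing against bounded Lipschitz functions. \qed

\subsection{Proof of Theorem \ref{thm:local}}

The variables $|\omega_{H_j}(\xi)|$ are iid and integrable. Almost surely, therefore, $\max_{j\le n}|\omega_{H_j}(\xi)|=o(n)$ and $\sum_{j\le n}|\omega_{H_j}(\xi)|=O(n)$. Write $z=\xi+n^{-1}\sum_is_iu_i$. The identity
\[
\omega_H(z)=\frac{\omega_H(\xi)}{1+\omega_H(\xi)\cdot(z-\xi)}
\]
and the law of large numbers show that $m_n(z):=n^{-1}\sum_{j\le n-d}\omega_{H_j}(z)$ converges to $m_\mu(\xi)$, locally uniformly in $s\in\C^d$.

We have $\omega_{G_l}(z)\cdot u_i=0$ for $l\ne i$, and $\omega_{G_i}(z)\cdot u_i=n/s_i$. So the critical point equations are
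\[
1+s_i\,m_n(z)\cdot u_i=0,\qquad 1\le i\le d .
\]
They converge locally uniformly to an invertible affine system, whose solution is $s_i=-1/(m_\mu(\xi)\cdot u_i)$. Rouch\'e's theorem in $\C^d$ completes the proof. \qed

\end{document}
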